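\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\ld}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The Banakh--Ravsky theorem in varieties of loops]{A variety of loops containing $\IZ$ satisfies the Banakh--Ravsky theorem only if it is associative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that all regular paratopological loops in a variety $\V\ni\IZ$ are completely regular if and only if $\V$ consists of groups. The ``if'' part is a theorem of Banakh and Ravsky. The ``only if'' part yields a regular Hausdorff paratopological gyrogroup (even a commutative Moufang loop of nilpotency class two) which is not completely regular. In the opposite direction, we prove that each nuclearly nilpotent topological loop is completely regular, and so determine all varieties of centrally nilpotent loops in which the Banakh--Ravsky theorem holds. We also show that the two-sided quasi-uniformity of a topological monoid with open shifts is normal, which answers a question of Banakh and Ravsky.
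\end{abstract}
\maketitle

Banakh and Ravsky \cite[Corollary 5]{BR} proved that regular paratopological groups are completely regular (see \cite{BR2} for another proof; results of \cite{BR} are numbered as in its arXiv version). How far can the hypotheses of their theorem be weakened? Joint continuity of the multiplication cannot be replaced by separate continuity, see the discussion in \cite{Rez}. Associativity has been weakened with some success. Atiponrat and Maungchang \cite{AM} extended the theorem to micro-associative paratopological gyrogroups satisfying an additional condition. Jin and Xie \cite[Theorems 3.2 and 3.5]{JX} proved it for all micro-associative and all locally gyroscopic invariant paratopological gyrogroups, and Bao and Lin \cite[Theorem 3.5]{BL} showed that strongly topological gyrogroups are completely regular. Each of these results has an extra hypothesis linking the topology to the operation, and they leave open whether all regular paratopological gyrogroups are completely regular.

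In this paper we show that they are not. More than that, \emph{no} system of loop identities that is weaker than associativity and holds in $\IZ$ can replace associativity in the Banakh--Ravsky theorem. The situation changes if the divisions are continuous: then complete regularity holds for a class of loops containing all groups and all nilpotent loops. At the end we sharpen the Urysohn-type theorem of \cite{BR} for monoids and solve the problem posed there.

We begin with the definitions (see \cite{Br} for loops and \cite{Eng} for topology). The closure and the interior of a set $A$ are denoted by $\overline A$ and $A^\circ$. As in \cite{BR}, regular and completely regular spaces are not assumed to be $T_1$. Neighborhoods need not be open.

A {\em loop} is a set $X$ with a multiplication and a two-sided unit $e$ such that all shifts $x\mapsto ax$ and $x\mapsto xa$ are bijective. Their inverses are written as $x\mapsto a\ld x$ and $x\mapsto x/a$. The associative loops are exactly the groups. A {\em variety} is a class of loops defined by identities in the operations $\cdot$, $\ld$, $/$ and $e$. A variety $\V$ is closed under products, subloops and quotients, and it contains a free $\V$-loop over every set. If $\IZ\in\V$, then $\V$ contains all abelian groups.

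\begin{definition}
A loop endowed with a topology is called
\begin{itemize}
\item {\em paratopological} if its multiplication is continuous and all its shifts are homeomorphisms;
\item {\em topological} if its multiplication and both divisions are continuous.
\end{itemize}
\end{definition}

For elements $a,b$ of a loop consider the operations
\begin{gather*}
\mu_{a,b}(u,v)=(ab)\ld\big((au)(bv)\big),\\
\lambda_{a,b}(u)=(a\ld b)\ld\big(a\ld(bu)\big),\qquad
\varrho_{a,b}(u)=(b/a)\ld\big((bu)/a\big).
\end{gather*}
We call $a,b$ their {\em parameters}. These operations are continuous in any paratopological loop, and they have the following obvious properties:
\begin{itemize}
\item[(O1)] $\mu_{a,b}(e,e)=\lambda_{a,b}(e)=\varrho_{a,b}(e)=e$;
\item[(O2)] if $a=b=e$ or the loop is an abelian group, then $\mu_{a,b}(u,v)=uv$ and $\lambda_{a,b}(u)=\varrho_{a,b}(u)=u$.
\end{itemize}

\begin{proposition}\label{p:base}
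Let $X$ be a loop and $\N$ be a filter base of subsets of $X$ containing $e$. Assume that for any $U\in\N$ and $a,b\in X$ there is $W\in\N$ with
$$\mu_{a,b}(W\times W)\cup\lambda_{a,b}(W)\cup\varrho_{a,b}(W)\subset U.$$
Then $X$ is a paratopological loop in which $\{xU:U\in\N\}$ is a neighborhood base at each point $x$.
\end{proposition}

\begin{proof}
The assumption says that
$$(aW)(bW)\subset(ab)U,\qquad a\ld(bW)\subset(a\ld b)U,\qquad (bW)/a\subset(b/a)U.$$
For $b=e$ the first inclusion gives $yW\subset aU$ for all $y\in aW$. So the families $\{xU:U\in\N\}$ are neighborhood bases of a topology. In this topology the three inclusions express the continuity of the multiplication and of the inverse shifts.
\end{proof}

The {\em semiregularization} of a space is the same set with the topology generated by the regular open sets. For groups the next fact is due to Ravsky \cite{Rav}. Its proof uses the inclusion $\overline A\cdot B\subset\overline{AB}$ in the same way as \cite[Proposition 2]{BR}.

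\begin{proposition}\label{p:sr}
The semiregularization of a Hausdorff paratopological loop is a regular Hausdorff paratopological loop.
\end{proposition}

\begin{proof}
We take all closures and interiors in the original topology. Shifts preserve regular open sets and hence remain homeomorphisms. Let $C$ be regular open and $A,B$ be open sets with $AB\subset C$. The set $\overline A\cdot\overline B^\circ$ is open and lies in $\overline C$, so it lies in $C$. In particular $\overline A^\circ\cdot\overline B^\circ\subset C$, and the multiplication remains continuous.

Given $x\in C$, we can choose such $A$ and $B$ with $x\in A$ and $e\in B$. Then $x\in\overline A^\circ\subset\overline A\subset C$. Since $X\setminus\overline A$ is regular open, this proves regularity. Finally, if open sets $A,B$ are disjoint, then so are $\overline A^\circ$ and $\overline B^\circ$.
\end{proof}

The classical way to destroy complete regularity, going back to Tychonoff and Jones \cite{Jo}, is to attach to a point longer and longer chains of sets that cannot be separated by continuous functions. Our task is to place such chains in a loop so that multiplication provides no shortcuts along them. The chains will come from the following lemma.

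\begin{lemma}\label{l:box}
For every $n\ge0$ there are ultrametric spaces $M_1,\dots,M_n$ and subsets $A_j\subset M_j$ with the following property. For any function $g:\prod_{j\le n}M_j\to(0,\infty)$ there are points $p_j\in A_j$ and $q_j\in M_j\setminus A_j$ such that $d(p_i,q_i)<g(x)$ for all $i\le n$ and all $x\in\prod_{j\le n}\{p_j,q_j\}$.
\end{lemma}

\begin{proof}
For $n=0$ there is nothing to prove. Suppose that $M_j$ and $A_j$ are constructed for $j<n$. Let $\kappa$ be a strong limit cardinal of countable cofinality that exceeds the number of all functions $\prod_{j<n}M_j\to(0,\infty)$. Let $M_n=\kappa^\omega$, where the distance between distinct sequences is $d(x,y)=2^{-\min\{i\,:\,x_i\ne y_i\}}$. This space has weight $\kappa$, so at most $(2^\kappa)^\kappa=2^\kappa$ of its subsets are unions of at most $\kappa$ closed sets. On the other hand, $|M_n|=\kappa^\omega=2^\kappa$ by the choice of $\kappa$ (see \cite[Ch.~5]{Je}). Hence some set $A_n\subset M_n$ is not such a union.

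Given $g$, put $g_y=g(\cdot,y)$ for $y\in M_n$. The relation $g_y=g_{y'}$ divides $A_n$ into at most $\kappa$ classes. By the choice of $A_n$, for some class $C$ there is a point $q_n\in\overline C\setminus A_n$. Let $g'=\min\{g_y,g_{q_n}\}$, where $y\in C$ is arbitrary. The inductive hypothesis applied to $g'$ gives the points $p_j,q_j$ for $j<n$. It remains to take $p_n\in C$ such that $d(p_n,q_n)$ is less than all values of $g'$ on the finite set $\prod_{j<n}\{p_j,q_j\}$.
\end{proof}

Fix a variety $\V\ni\IZ$ and a number $n\ge2$. For the spaces given by Lemma~\ref{l:box} put
$$D=\prod_{j\le n}M_j,\qquad P=\prod_{j\le n}A_j,\qquad Q=\prod_{j\le n}(M_j\setminus A_j).$$
For $x,y\in D$ let
$$\delta(x,y)=\min\{d(x_j,y_j):x_j\ne y_j\},\quad\mbox{where }\min\emptyset=\infty.$$
An {\em arrow} is an ordered pair $(x,y)$ of points of $D$ that differ in exactly one coordinate. For $s\in D$ an arrow $(x,y)$ is called {\em $s$-short} if $\delta(x,y)<\delta(x,s)$. For a finite set $S\subset D$ it is called {\em $S$-short} if it is $s$-short for every $s\in S$.

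To each pair of opposite arrows $(x,y)$, $(y,x)$ assign a new symbol $c_{xy}=c_{yx}$, and let $E$ be the set of these symbols. Let $F$ be the free $\V$-loop over $D\cup E$. For a finite set $S\subset D$ denote by $F_S$ the subloop generated by $S$ and the symbols $c_{xy}$ with $x,y\in S$. Each finite subset of $F$ lies in some $F_S$.

\begin{definition}
{\em Expressions} and their {\em values} in $F$ are defined recursively:
\begin{itemize}
\item the symbol $e$ is an expression with value $e$;
\item each arrow $(x,y)$ is an expression with value $x\ld c_{xy}$;
\item if $S\subset D$ is finite, $a,b\in F_S$, and all arrows occurring in expressions $t,t'$ are $S$-short, then $\mu_{a,b}(t,t')$, $\lambda_{a,b}(t)$ and $\varrho_{a,b}(t)$ are expressions, whose values are obtained by applying these operations to the values of $t$ and $t'$.
\end{itemize}
By $I_S$ we denote the set of values of the expressions in which all arrows are $S$-short, and we put $I=I_\emptyset$.
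\end{definition}

The sets $I_S$ decrease as $S$ grows, and $I_S$ is closed under the operations $\mu_{a,b},\lambda_{a,b},\varrho_{a,b}$ with $a,b\in F_S$. By Proposition~\ref{p:base}, $F$ is a paratopological loop in which the sets $xI_S$ form a neighborhood base at $x$. We will repeatedly use the following consequence of (O1):
\begin{itemize}
\item[$(*)$] if a homomorphism sends to $e$ the values of all arrows occurring in an expression, then it sends to $e$ the value of this expression.
\end{itemize}

\begin{lemma}\label{l:chain}
The loop $F$ is Hausdorff. For any continuous function $f:F\to\IR$ and any $\e>0$ there are $p\in P$ and $q\in Q$ with $|f(p)-f(q)|<\e$.
\end{lemma}

\begin{proof}
Given two distinct points of $F$, choose $F_S$ containing them. Define an endomorphism $r$ of $F$ as follows: it fixes the generators of $F_S$, sends $c_{xy}$ to $x$ if $x\in S$ and $y\notin S$, and sends all remaining generators to $e$. If an arrow $(x,y)$ is $S$-short, then $y\notin S$ and hence $r(c_{xy})=r(x)$. By $(*)$, $r(I_S)=\{e\}$. So $r$ is locally constant, and it separates the two given points.

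Now take $f$ and $\e$. For each $x\in D$ choose a finite set $S_x\subset D$ such that $|f(y)-f(x)|<\frac\e{2n}$ for all $y\in xI_{S_x}$, and a positive real number $g(x)\le\min_{s\in S_x}\delta(x,s)$. Let $p=(p_j)$ and $q=(q_j)$ be given by Lemma~\ref{l:box} for this function $g$. Pass from $p$ to $q$ in $n$ steps, changing one coordinate at a time. If $x,y$ are consecutive points of this path, then $(x,y)$ is $S_x$-short and $(y,x)$ is $S_y$-short. Therefore $c_{xy}\in xI_{S_x}\cap yI_{S_y}$ and $|f(x)-f(y)|<\frac\e n$. Summing over the path, we get $|f(p)-f(q)|<\e$.
\end{proof}

The next lemma is the key step of the paper.

\begin{lemma}\label{l:key}
Let $B$ be the set of all products, with any bracketing, of at most $n$ elements of $P\cup I$. If $\overline B\cap Q\ne\emptyset$, then all loops in $\V$ are associative.
\end{lemma}

\begin{proof}
Let $q\in\overline B\cap Q$. Then $qu=z$ for some $u\in I_{\{q\}}$ and $z\in B$. Fix an expression for $u$ in which all arrows are $q$-short. Fix also a representation of $z$ as a product of at most $n$ factors from $P\cup I$, and an expression for each factor taken from $I$. The arrows occurring in these expressions, counted with multiplicities, will be called the arrows of $u$ and the arrows of $z$, respectively.

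Define the {\em profile} of a point $x\in D$ to be the vector $\pi(x)=(d(x_j,q_j))_{j\le n}$, and let $\pi(c_{xy})$ be the coordinatewise minimum of $\pi(x)$ and $\pi(y)$. Since $x$ and $y$ differ in one coordinate only, $\pi(c_{xy})\in\{\pi(x),\pi(y)\}$. An arrow $(x,y)$ will be called {\em neutral} if $\pi(c_{xy})=\pi(x)$.

Consider a $q$-short arrow $(y,x)$ changing the $j$-th coordinate. The number $\delta(x,y)$ is less than all positive coordinates of $\pi(y)$. If $y_j\ne q_j$, then $\pi(x)=\pi(y)$ by the ultrametric inequality. If $y_j=q_j$, then $\delta(x,y)$ is the unique smallest positive coordinate of $\pi(x)$, and replacing it by zero turns $\pi(x)$ into $\pi(y)$. In the latter case we call the opposite arrow $(x,y)$ {\em critical}. In both cases $\pi(c_{xy})=\pi(y)$. Thus each $q$-short arrow is neutral, and its opposite is neutral or critical.

First we find all critical arrows of $z$. Map $F$ onto the free abelian group over $D\cup E$, which belongs to $\V$. By (O2), the equality $qu=z$ becomes
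\begin{equation}\label{e:ab}
q+\sum_{(x,y)\text{ of }u}(c_{xy}-x)=\sum p+\sum_{(x,y)\text{ of }z}(c_{xy}-x),
\end{equation}
where $p$ runs over the factors of $z$ taken from $P$. Adding all coefficients in \eqref{e:ab}, we see that there is exactly one such factor $p$. Comparing the coefficients of $c_{xy}$, we see that each arrow of $z$ is equal or opposite to an arrow of $u$. So each arrow of $z$ is neutral or critical.

Now replace each generator in \eqref{e:ab} by its profile. The neutral arrows disappear, and in the free abelian group with the basis $\{[r]:r\in[0,\infty)^n\}$ we get
\begin{equation}\label{e:flow}
[0]=[\pi(p)]+\sum_{\text{critical }(x,y)\text{ of }z}\big([\pi(y)]-[\pi(x)]\big).
\end{equation}
By the {\em rank} of a vector we mean the number of its positive coordinates. The vector $\pi(p)$ has rank $n$, and each critical arrow lowers the rank by one. For $1\le k\le n$, adding in \eqref{e:flow} the coefficients of the vectors of rank $\ge k$ shows that $z$ has exactly one critical arrow $(x^k,y^k)$ with $\pi(x^k)$ of rank $k$. Put $r_k=\pi(x^k)$ and $r_0=0$. Comparing the terms of equal rank in \eqref{e:flow}, we obtain $r_n=\pi(p)$ and $\pi(y^k)=r_{k-1}$.

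Let $j_k$ be the coordinate changed by the arrow $(x^k,y^k)$ and let $\delta_k=\delta(x^k,y^k)$. Then $\delta_1>\dots>\delta_n$. The $j_k$-th coordinate of $r_l$ equals $\delta_k$ if $k\le l$ and equals $0$ if $k>l$. We claim that
\begin{equation}\label{e:scope}
\mbox{if $s\in D$, $\pi(s)=r_l$ and $(x^k,y^k)$ is $s$-short, then $l=k$.}
\end{equation}
Indeed, let $l\ne k$ and $i=\max\{k,l\}$. One of the points $s,x^k$ has the $j_i$-th coordinate $q_{j_i}$, while the $j_i$-th coordinate of the other is at distance $\delta_i$ from $q_{j_i}$. Hence $\delta(x^k,s)\le\delta_i\le\delta_k$, and the arrow is not $s$-short.

The product $z$ has $n$ critical arrows and at most $n-1$ factors from $I$. So the expression $t$ of one of these factors contains two critical arrows $(x^k,y^k)$ and $(x^l,y^l)$, where $k>l$. Define a homomorphism $h$ from $F$ to the free $\V$-loop over $\{\alpha,\beta,\gamma\}$ by letting, for $s\in D\cup E$,
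$$h(s)=\begin{cases}
\alpha&\mbox{if }\pi(s)\in\{r_k,\dots,r_n\},\\
\beta&\mbox{if }\pi(s)\in\{r_l,\dots,r_{k-1}\},\\
\gamma&\mbox{if }\pi(s)\in\{r_0,\dots,r_{l-1}\},\\
e&\mbox{otherwise}.
\end{cases}$$
Then $h(p)=\alpha$ and $h(q)=\gamma$. The values of the two chosen arrows are sent to $\alpha\ld\beta$ and $\beta\ld\gamma$, and the values of all other arrows of $u$ and $z$ are sent to $e$. By $(*)$, the equality $qu=z$ yields
$$\gamma=\alpha w\quad\mbox{or}\quad\gamma=w\alpha,$$
where $w$ is the image of the value of $t$.

To compute $w$, note that $h(F_S)$ is generated by $h(S)$, because $h(c_{xy})\in\{h(x),h(y)\}$. So \eqref{e:scope} restricts the parameters of each operation in $t$. If its arguments contain the arrow $(x^k,y^k)$, then $h$ sends its parameters into the subloop generated by $\alpha$. If they contain $(x^l,y^l)$, then $h$ sends its parameters into the subloop generated by $\beta$. If they contain both arrows, then $h$ sends its parameters to $e$. A subexpression containing neither arrow is sent to $e$ by $(*)$.

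Let $t_k$ and $t_l$ be the largest subexpressions of $t$ that contain, respectively, only the first and only the second of the two chosen arrows. Let $\sigma$ and $\tau$ be the images of their values. By the preceding paragraph and (O2), $w=\sigma\tau$ or $w=\tau\sigma$. Moreover, $\sigma=\sigma(\alpha,\beta)$ is a word in $\alpha,\beta$ alone, and $\tau=\tau(\beta,\gamma)$ is a word in $\beta,\gamma$ alone. Applying $(*)$ to $h$ followed by the substitution $\beta\mapsto\alpha$ or $\gamma\mapsto\beta$, we get $\sigma(\alpha,\alpha)=e=\tau(\beta,\beta)$.

Suppose that $\gamma=\alpha w$. This is an identity of $\V$. Substituting in it $\gamma=\beta$ and, separately, $\alpha=\beta$, we obtain the identities $\beta=\alpha\,\sigma(\alpha,\beta)$ and $\gamma=\beta\,\tau(\beta,\gamma)$. So for $\beta=\alpha\xi$ and $\gamma=(\alpha\xi)\eta$ we have $\sigma=\xi$ and $\tau=\eta$. Consequently, $\V$ satisfies one of the identities
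$$(\alpha\xi)\eta=\alpha(\xi\eta),\qquad(\alpha\xi)\eta=\alpha(\eta\xi).$$
The first is the associative law. The second gives commutativity for $\alpha=e$, and so implies the first. If $\gamma=w\alpha$, the same substitutions lead to $\eta(\xi\alpha)=(\eta\xi)\alpha$ or $\eta(\xi\alpha)=(\xi\eta)\alpha$, and we conclude in the same way.
\end{proof}

\begin{theorem}\label{t:main}
If a variety of loops $\V$ contains $\IZ$ and a non-associative loop, then it contains a regular Hausdorff paratopological loop which is not completely regular.
\end{theorem}

\begin{proof}
For every $n\ge1$ carry out the above construction with $2^n$ in place of $n$. Denote the resulting loop by $F_n$ and its subsets $P,Q,I$ by $P_n,Q_n,I_n$. For $0\le k\le n$ let $B_{n,k}$ be the set of all products of at most $2^{n-k}$ elements of $P_n\cup I_n$. Then
$$P_n\cup I_n\subset B_{n,k'}\subset B_{n,k'}B_{n,k'}\subset B_{n,k}\quad\mbox{for }k<k'\le n,$$
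and $\overline{B_{n,0}}\cap Q_n=\emptyset$ by Lemma~\ref{l:key}.

Let $X\in\V$ be the subloop of $\prod_{n\ge1}F_n$ consisting of the sequences with finitely many non-unit terms. We identify each $F_n$ with the corresponding subloop of $X$. Let $\N$ be the family of all sets
$$U(W_1,\dots,W_k)=\{x\in X:x_n\in W_n\mbox{ for }n\le k,\ \ x_n\in B_{n,k}\mbox{ for }n>k\},$$
where $k\ge0$ and each $W_n\subset I_n$ is a neighborhood of $e$ in $F_n$. The inclusions above show that $\N$ is a filter base.

To check the assumption of Proposition~\ref{p:base}, fix $U=U(W_1,\dots,W_k)$ and $a,b\in X$. Choose $k'>k$ such that $a_n=b_n=e$ for all $n>k'$, and put $W_n=I_n$ for $k<n\le k'$. For $n\le k'$ choose a neighborhood $W'_n\subset I_n$ of $e$ that is mapped into $W_n$ by the three operations with parameters $a_n,b_n$. For $n>k'$ these operations map $B_{n,k'}$ into $B_{n,k}$ by (O2). So $W=U(W'_1,\dots,W'_{k'})$ is as required, and $X$ becomes a paratopological loop. The inclusions $F_n\to X$ and the projections $X\to F_n$ are continuous. In particular, $X$ is Hausdorff.

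By Proposition~\ref{p:sr}, the semiregularization $X_{sr}$ of $X$ is a regular Hausdorff paratopological loop. Consider the set $U_0=\{x\in X:x_n\in B_{n,0}\mbox{ for all }n\}\in\N$. Then $O=\overline{U_0}^\circ$ is an open neighborhood of $e$ in $X_{sr}$. By the continuity of the projections, $O\cap Q_n=\emptyset$ for every $n$.

Assume that there is a continuous function $f:X_{sr}\to[0,1]$ with $f(e)=0$ and $f=1$ outside $O$. It is also continuous on $X$, so $f<\frac12$ on some set $U(W_1,\dots,W_k)$. For $n>k$ this set contains $P_n$. Thus $f<\frac12$ on $P_n$ and $f=1$ on $Q_n$, which contradicts Lemma~\ref{l:chain}.
\end{proof}

Together with \cite[Corollary 5]{BR}, Theorem~\ref{t:main} gives the promised characterization.

\begin{corollary}\label{c:char}
For a variety of loops $\V$ containing $\IZ$ the following conditions are equivalent:
\begin{enumerate}
\item all regular paratopological loops in $\V$ are completely regular;
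\item all regular Hausdorff paratopological loops in $\V$ are Tychonoff;
\item all loops in $\V$ are groups.
\end{enumerate}
\end{corollary}

Corollary~\ref{c:char} applies to the variety generated by $\IZ$ and any single non-associative loop. To describe one such application, we need a few more notions. The {\em nucleus} of a loop consists of the elements $z$ such that $z(xy)=(zx)y$, $x(zy)=(xz)y$ and $x(yz)=(xy)z$ for all $x,y$. The {\em center} consists of the elements of the nucleus that commute with all elements. A subloop is {\em normal} if it is the kernel of a homomorphism.

\begin{definition}
A loop is {\em nuclearly nilpotent} (resp.\ {\em centrally nilpotent}) if it can be reduced to the trivial loop in finitely many steps, each of which is the passage to the quotient by a normal subloop contained in the nucleus (resp.\ in the center). The least number of steps for a centrally nilpotent loop is its {\em class}.
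\end{definition}

A commutative loop is {\em Moufang} if it satisfies the identity $(xx)(yz)=(xy)(xz)$. The commutative Moufang loops of class at most two form a variety, which contains $\IZ$ and a non-associative loop of order $81$ and exponent $3$, see \cite{Br}. Gyrogroups are exactly the left Bol loops whose left inner mappings are automorphisms \cite{SSS}, and each commutative Moufang loop has these two properties \cite[Ch.~VII]{Br}. Hence the extra hypotheses in \cite{AM} and \cite{JX} cannot be omitted:

\begin{corollary}\label{c:gyro}
There is a regular Hausdorff paratopological gyrogroup which is not completely regular. It can be chosen to be a commutative Moufang loop of class two.
\end{corollary}

Next we show that the divisions in such a nilpotent example cannot be continuous. A cover of a space is {\em numerable} if it is refined by the supports of a partition of unity, where these supports form a locally finite family. Open covers of metric spaces are numerable \cite[5.1.3 and 5.1.9]{Eng}, and continuous preimages of numerable covers are numerable. If $\{O_i\}$ is a numerable open cover of $X$ and $\U_i$ is a numerable cover of $O_i$ for each $i$, then multiplying the partitions of unity shows that $\bigcup_i\U_i$ is a numerable cover of $X$.

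Groups and centrally nilpotent loops are nuclearly nilpotent, so the following theorem extends Pontryagin's theorem on the complete regularity of topological groups. Its proof uses successive approximations of the kind employed by Michael \cite{Mi}.

\begin{theorem}\label{t:nil}
Let $X$ be a nuclearly nilpotent topological loop. For any open neighborhood $U$ of $e$ the covers $\{aU\}_{a\in X}$ and $\{Ua\}_{a\in X}$ are numerable. Consequently, $X$ is completely regular.
\end{theorem}

\begin{proof}
We first derive the last statement. Given $U$, choose an open neighborhood $W$ of $e$ with $(e/W)W\subset U$. A partition of unity for the cover $\{aW\}_{a\in X}$ contains a function $\psi$ with $\psi(e)>0$. If $\supp\psi\subset aW$, then $a\in e/W$ and hence $\supp\psi\subset U$. By homogeneity, $X$ is completely regular.

The first statement is obvious for the trivial loop. Let $N$ be a normal subloop contained in the nucleus of $X$. The quotient map $\phi:X\to X/N$ is open, so $X/N$ is a topological loop. By induction we may assume that the statement holds for $X/N$. By symmetry it suffices to treat the cover $\{aU\}_{a\in X}$.

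Choose an open neighborhood $V$ of $e$ with $VV\subset U$. The topological group $N$ admits a continuous left-invariant pseudometric $d\le1$ such that $d(e,z)<1$ implies $z\in V$ (see \cite[\S3.3]{AT}). Choose open neighborhoods $V\supset W_0\supset W_1\supset\cdots$ of $e$ such that $d(e,z)<2^{-k}$ for all $z\in N\cap W_k$ and
$$(W_{k+1}W_{k+1})\cup(W_{k+1}\ld W_{k+1})\cup(W_{k+1}/W_{k+1})\subset W_k.$$
Here $\ld$ denotes left division. If $zw=z'w'$ with $z,z'\in N$, then $z^{-1}z'=w/w'$. So for $k\ge1$ and $z,z'\in N$,
\begin{equation}\label{e:thin}
zW_k\cap z'W_k\ne\emptyset\quad\mbox{implies}\quad d(z,z')<2^{1-k}.
\end{equation}
Put $O_k=NW_k=\phi^{-1}(\phi(W_k))$, and for each $x\in O_k$ choose $\sigma_k(x)\in N$ with $x\in\sigma_k(x)W_k$.

Let $k\ge3$. The cover $\{O_{k+1}a\}_{a\in X}$ is the preimage of a numerable cover of $X/N$. So the space $O_k$ carries a partition of unity $(\psi_{k,i})_i$ with a locally finite family of non-empty supports $\supp\psi_{k,i}\subset O_{k+1}a_{k,i}$. The set $O_{k+1}a_{k,i}$ meets $O_k$ and depends only on $\phi(a_{k,i})$. Hence we may take $a_{k,i}$ of the form $w'\ld w$ with $w'\in W_{k+1}$ and $w\in W_k$, and then $a_{k,i}\in W_{k-1}$. For $x\in\supp\psi_{k,i}$ and $z=\sigma_{k+1}(x/a_{k,i})$ we have
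$$x\in(zW_{k+1})a_{k,i}=z(W_{k+1}a_{k,i})\subset zW_{k-2}.$$
Since also $x\in\sigma_k(x)W_{k-2}$, \eqref{e:thin} gives
\begin{equation}\label{e:step}
d\big(\sigma_k(x),\sigma_{k+1}(x/a_{k,i})\big)<2^{3-k}.
\end{equation}

The map $\iota:N\to\ell_\infty(N)$, $z\mapsto d(z,\cdot)$, is bounded and preserves distances. For $3\le k\le m$ define bounded maps $f_{k,m}:O_k\to\ell_\infty(N)$ by downward recursion on $k$:
$$f_{m,m}=\iota\circ\sigma_m,\qquad f_{k,m}(x)=\sum_i\psi_{k,i}(x)\,f_{k+1,m}(x/a_{k,i})\quad\mbox{for }k<m,$$
where the terms with $\psi_{k,i}(x)=0$ are omitted. For all $x\in O_k$ we have
$$\|f_{k,m+1}(x)-f_{k,m}(x)\|\le2^{3-m}\quad\mbox{and}\quad\limsup_{y\to x}\|f_{k,m}(y)-f_{k,m}(x)\|\le2^{1-m}.$$
Indeed, for $k=m$ these bounds follow from \eqref{e:step} and \eqref{e:thin}. They pass from $k+1$ to $k$ because we take locally finite convex combinations of bounded maps with continuous coefficients. Consequently, the maps $f_{7,m}$ converge uniformly to a continuous map $f$ on $O_7$, and $\|f(x)-\iota(\sigma_7(x))\|\le\frac18$ for all $x\in O_7$.

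If $\|f(x)-f(y)\|<\frac12$, then $d(\sigma_7(x),\sigma_7(y))<1$ and hence
$$y\in\sigma_7(y)W_7\subset(\sigma_7(x)V)V=\sigma_7(x)(VV)\subset\sigma_7(x)U.$$
So the preimages under $f$ of the open balls of radius $\frac14$ refine the cover $\{zU\cap O_7\}_{z\in N}$ of $O_7$, which is therefore numerable. Since $a(zU)=(az)U$ for $z\in N$, the cover $\{(az)U\cap aO_7\}_{z\in N}$ of $aO_7$ is numerable for each $a\in X$. Finally, the cover $\{aO_7\}_{a\in X}$ is the preimage of a numerable cover of $X/N$. It follows that $\{aU\}_{a\in X}$ is numerable.
\end{proof}

Theorems~\ref{t:main} and \ref{t:nil} together settle the question for all varieties of centrally nilpotent loops. In particular, the hypothesis $\IZ\in\V$ cannot be removed from Theorem~\ref{t:main}.

\begin{corollary}\label{c:nil}
Let $\V$ be a variety of centrally nilpotent loops. All regular paratopological loops in $\V$ are completely regular if and only if $\V$ consists of groups or $\IZ\notin\V$.
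\end{corollary}

\begin{proof}
In view of \cite[Corollary 5]{BR} and Theorems~\ref{t:main} and \ref{t:nil}, it suffices to show that if $\IZ\notin\V$, then each paratopological loop $X\in\V$ is topological. In this case there is $k\ge1$ such that all abelian groups in $\V$ satisfy $z^k=e$.

We prove by induction on the class $r$ of $X$ that $s^{k^r}$ is the identity map for each shift $s$ of $X$. This is trivial for $r=0$. For $r>0$ let $Z$ be a central subloop such that $X/Z$ has class $r-1$, and let $g=s^{k^{r-1}}$. For each $x\in X$ the inductive hypothesis gives $g(x)=xz$ with $z\in Z$. Since $g$ commutes with multiplication by central elements, $g^k(x)=xz^k=x$.

Thus $a\ld x$ and $x/a$ are obtained from $x$ by $k^r-1$ multiplications by $a$, and both divisions are continuous.
\end{proof}

Our results do not cover the non-nilpotent varieties that omit $\IZ$. Nor do they decide whether every Hausdorff {\em topological} gyrogroup is completely regular, a question of Atiponrat \cite{At} (see \cite[Question 3.1]{BL}). The proof of Lemma~\ref{l:key} needs the symbols $c_{xy}$ to enter \eqref{e:ab} with positive coefficients only, and this fails once the arrows can be inverted. By Theorem~\ref{t:nil}, a counterexample cannot be nuclearly nilpotent.

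\begin{problem}
In which varieties of loops are all topological loops completely regular? In particular, is this so for gyrogroups or for commutative Moufang loops of exponent $3$?
\end{problem}

Finally, we return to the associative setting of \cite{BR}. Let $S$ be a topological monoid with open shifts, which means that all maps $x\mapsto axb$ are open. Its {\em two-sided quasi-uniformity} is generated by the entourages $\{(x,y):y\in xU\cap Ux\}$, where $U$ runs over the neighborhoods of the unit. For $A\subset S$ put
$$A[U]=\bigcup_{a\in A}(aU\cap Ua).$$
This quasi-uniformity is {\em normal} if $\overline A\subset\overline{A[U]}^\circ$ for all $A$ and $U$. Banakh and Ravsky asked whether it is always normal \cite[Problem 1]{BR}.

\begin{theorem}\label{t:two}
The two-sided quasi-uniformity of a topological monoid $S$ with open shifts is normal. Consequently, for any $A\subset S$ and any neighborhood $U$ of the unit there is a continuous function $f:S\to[0,1]$ that vanishes on $A$ and equals $1$ outside $\overline{A[U]}^\circ$.
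\end{theorem}

\begin{proof}
Let $x\in\overline A$ and let $V$ be an open neighborhood of the unit with $VV\subset U$. It suffices to show that the open neighborhood $xV\cap Vx$ of $x$ lies in $\overline{A[U]}$. Take a point $z=xw=w'x$ with $w,w'\in V$ and a neighborhood $O$ of $z$. Choose an open neighborhood $W\subset V$ of the unit with $WzW\subset O$. The neighborhood $xW\cap Wx$ of $x$ contains a point $a\in A$, say $a=xv=v'x$ with $v,v'\in W$. Then the point
$$v'zv=a(wv)=(v'w')a$$
belongs to $O\cap aU\cap Ua$. Hence $z\in\overline{A[U]}$.

By \cite[Theorem 1]{BR}, for any entourage of a normal quasi-uniformity and any non-empty set $A$ there is a continuous function into $[0,1]$ that vanishes on $A$ and equals $1$ outside the interior of the closure of the corresponding neighborhood of $A$. This gives the second statement.
\end{proof}

\begin{remark}
Since $A[U]\subset AU\cap UA$, Theorem~\ref{t:two} strengthens \cite[Theorem 3]{BR}, where the function equals $1$ outside $\overline{AU}^\circ\cap\overline{UA}^\circ$. The one-sided normality condition $\overline A\subset\overline{AU}^\circ$ holds in every paratopological loop, because for open $U\ni e$ the set $\overline A\cdot U$ is open and lies in $\overline{AU}$. So in the loops of Theorem~\ref{t:main} the only ingredient of the Banakh--Ravsky proof that fails is that the entourages $\{(x,y):y\in xU\}$ generate a quasi-uniformity.
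\end{remark}

\end{document}
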